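# Settled elements for all quadratic rational maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejder found quadratic rational maps, with both critical points in one cycle, whose iterated monodromy groups contain no settled element. We determine exactly which quadratic rational maps over number fields and finite fields have this property. For all other quadratic maps the settled elements are dense in the arithmetic iterated monodromy group, and in the postcritically finite case they have full Haar measure. In particular, the Jones–Boston conjecture over finite fields holds on average over base points. We also determine the field of constants when both critical points are periodic and rational.

## 1. Introduction

Let $k$ be a perfect field of characteristic different from 2. Let $f\in k(x)$ have degree 2, critical points $c_1,c_2$ and postcritical set $P=\{f^n(c_i):n\ge1\}$. The map is *PCF* if $P$ is finite.

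The iterated preimages of a transcendental $t$ form a binary tree $T$, with levels $V_n$. Put $\Omega=\operatorname{Aut}T$. The arithmetic and geometric iterated monodromy groups $A$ and $G$ are the images in $\Omega$ of the absolute Galois groups of $k(t)$ and $\bar k(t)$. For $\alpha\in\mathbb P^1(k)\setminus P$, the arboreal Galois group $G_{f,\alpha}$ is a closed subgroup of $A$, defined up to conjugacy.

A vertex is *stable* for $g\in\Omega$ if, on every higher level, the vertices above its $g$-cycle form a single cycle. Let $s_n(g)$ be the proportion of stable vertices in $V_n$. It increases to a limit $s(g)$, and $g$ is *settled* if $s(g)=1$. A group is *densely settled* if its settled elements are dense.

Over a finite field, write $s(f,\alpha)$ for the value of $s$ at the Frobenius element of $G_{f,\alpha}$. This is the limiting share of the degree of $f^n(x)-\alpha$ carried by factors that stay irreducible under all further composition with $f$. Jones and Boston [JB] conjectured that $s(f,\alpha)=1$ for quadratic polynomials, and Jones and Levy [JL] asked the same for rational maps. Boston and Jones [BJ] conjectured that arboreal Galois groups of quadratic polynomials are densely settled.

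### Previous results

* Ejder [E] treats maps over number fields whose critical points lie in one cycle of length $r\ge3$, with $c_2=f^\delta(c_1)$. If $r/\gcd(r,\delta)$ is odd, then $A$ has no settled element. Otherwise $G$ contains an *odometer*, that is, an element transitive on every level.
* Cortez and Lukina [CL] proved that $A$ is densely settled for one strictly preperiodic configuration of quadratic polynomials. They gave evidence for the other strictly preperiodic ones.
* Ejder and Koçak [EK] proved that $A$ is densely settled for quadratic polynomials with periodic finite critical point, over finitely generated fields.

### New results

**Definition.** The map $f$ is *obstructed* if $f^a(c_1)=f^b(c_2)$ for some $a,b\ge0$ with
$$\operatorname{ord}_2(a-b)\ge\operatorname{ord}_2(r).$$
Here $r$ is the length of the cycle in which the common orbit ends, $r=0$ if that orbit is infinite, and $\operatorname{ord}_2(0)=\infty$.

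The map $f$ is *exceptional* if it is conjugate over $\bar k$ to $x^2$, $x^{-2}$ or $x^2-2$, or if $P$ consists of four noncritical points (a Lattès map).

Polynomials are never obstructed.

**Theorem A.** Let $f\in k(x)$ have degree 2.

1. If $f$ is obstructed, no element of $A$ has a stable vertex. In particular, no $G_{f,\alpha}$ contains a settled element.
2. If $f$ is unobstructed and not PCF, then $G=A=\Omega$. The settled elements are dense and have measure zero.
3. If $f$ is unobstructed, PCF and not exceptional, there are $C>0$ and $\rho<1$ such that
$$\int_{aG}(1-s_n(g))\,dg\le C\rho^n\qquad\text{for all }a\in A,\ n\ge0,$$
where $dg$ is the invariant probability measure on $aG$. Hence almost every element of $G$, of each coset $aG$, and of $A$ is settled.
4. If $f$ is unobstructed and exceptional, and $k$ is a number field or a finite field, then almost every element of $A$ is settled.

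Thus, over a number field or a finite field, *$A$ contains a settled element if and only if it is densely settled, if and only if $f$ is unobstructed.*

Part 1 extends Ejder's theorem to its exact range of validity. Part 3 is the main result. It covers strictly preperiodic polynomials and non-polynomial maps, and for periodic polynomials it strengthens density to full measure in every coset. The equality $G=\Omega$ in part 2 is due to Pink [P2] and is included for completeness.

**Corollary B.** Let $f$ be unobstructed, for example any quadratic polynomial.

1. If $k=\mathbb F_q$, the mean of $s(f,\alpha)$ over $\alpha\in\mathbb P^1(\mathbb F_{q^e})\setminus P$, computed over $\mathbb F_{q^e}$, tends to 1 as $e\to\infty$.
2. Let $k$ be a number field and $f$ PCF. For all $\alpha$ outside a thin set, almost every element of $G_{f,\alpha}$ is settled. For such $\alpha$ and every $\varepsilon>0$, the primes $\mathfrak p$ with $s(f\bmod\mathfrak p,\alpha\bmod\mathfrak p)>1-\varepsilon$ have density one.

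For obstructed $f$ over a finite field, by contrast, $s(f,\alpha)=0$ for every $\alpha\notin P$. We do not prove the Jones–Boston conjecture for individual pairs $(f,\alpha)$.

Our last result concerns the field of constants $F=k(f^{-\infty}(t))\cap\bar k$.

**Theorem C.** If both critical points are periodic and $k$-rational, then $F=k(\mu_{2^\infty})$.

The inclusion $\supseteq$ is due to Hamblen and Jones [HJ]. The reverse inclusion was known for polynomials [P1] and for one cycle with $\delta=1$ [E]. In Ejder's family, rationality is automatic unless $2\delta\equiv0\pmod r$.

**Method.** We construct a subgroup $K$ that can be inserted below any vertex, and show that every coset of $K$ contains an element with a stable vertex. An averaging argument then proves part 3. The probabilistic viewpoint is inspired by the Markov model of [JB]. The sign characters and the subgroup $N$ below follow [P1] and [E], and our return maps are essentially the descendants of [EK]. The set $Q$ in §4 also appears in Peng's proof [Pe] that $G$ is branch for non-Lattès quadratic PCF maps with no periodic critical point.

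## 2. Preliminaries

Subgroups are closed, generation is topological, and characters are continuous. We write $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,l]=[[g,h],l]$. The lower central series is $\gamma_i(G)$, and $G'=\gamma_2(G)$.

### The tree

Vertices are binary words. Sections are defined by $g(vw)=g(v)g_v(w)$. Let $\mathrm{St}(n)$ be the pointwise stabilizer of $V_n$, and put $\mathrm{St}_G(n)=G\cap\mathrm{St}(n)$. Elements of $\mathrm{St}(1)$ are written $(g_0,g_1)$. All other elements are called *swaps*.

Let $\operatorname{sgn}_n$ be the sign on $V_n$. For $n\ge1$ we have $\operatorname{sgn}_{n+1}(g)=\operatorname{sgn}_n(g_0)\operatorname{sgn}_n(g_1)$. An element is an odometer if and only if all its signs are $-1$ [P1, Proposition 1.6.2]. The 2-group $\Omega/\mathrm{St}(n)$ has $n$ generators, so $(\operatorname{sgn}_1,\dots,\operatorname{sgn}_n)$ is its Frattini quotient map.

If the $g$-cycle of $v$ has length $\ell$, the *return map* at $v$ is $g^{[v]}=(g^\ell)_v$. The vertex $v$ is stable exactly when $g^{[v]}$ is an odometer. Let $\kappa*v$ be the automorphism acting as $\kappa$ on the subtree at $v$ and trivially elsewhere. Then
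$$g^{[vw]}=(g^{[v]})^{[w]},\qquad \bigl(g\,(\kappa*v)\bigr)^{[v]}=g^{[v]}\kappa.\tag{1}$$

### Self-similarity

Let $U$ be a separable closure of $\bar k(t)$, and let $x_0,x_1\in U$ be the roots of $f(x)=t$. Choose $\bar k$-automorphisms $\theta_i$ of $U$ with $\theta_i(t)=x_i$. Label the preimage $\theta_{i_1}\cdots\theta_{i_n}(t)$ by the word $i_1\cdots i_n$.

If $\gamma\in\operatorname{Gal}(U/k(t))$ sends $x_i$ to $x_j$, its section at $i$ is induced by $\theta_j^{-1}\gamma\theta_i$. This automorphism fixes $t$ and agrees with $\gamma$ on $\bar k$. Hence
$$g_v\in gG\qquad\text{for all }g\in A\text{ and all }v.\tag{2}$$
The same formula shows that both projections $\mathrm{St}_G(1)\to G$ are onto. Also, $G$ contains a swap.

For $J\trianglelefteq G$ put
$$J^\flat=\{u:(u,1)\in J\},\qquad J^\sharp=\{g_0:(g_0,g_1)\in J\}.$$
Both are normal in $G$. Conjugating by a swap shows that the second coordinate gives the same subgroups.

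### Inertia

Since $G$ is a pro-2 group, its inertia groups are tame and procyclic. Write $a_y$ for any generator of any inertia group at $y\in\mathbb P^1(\bar k)$. It is determined up to conjugation and powers in $\mathbb Z_2^\times$. Its cycle lengths on $V_n$ are the ramification indices of $f^n$ over $y$. In particular, $a_y=1$ for $y\notin P$.

Let $\iota$ be the deck involution of $f$; its fixed points are $c_1,c_2$. If $y$ is not critical, the generators can be chosen so that
$$a_{f(y)}=(a_y,a_{\iota y}).\tag{3}$$
Indeed, take a place of $U$ at which $x_0$ reduces to $y$, so that $x_1$ reduces to $\iota y$. Its inertia groups over $\bar k(t)$ and over $\bar k(x_0)=\bar k(x_1)$ coincide. Conjugating by $\theta_0$ and $\theta_1$ gives (3).

A character $\chi:G\to\{\pm1\}$ corresponds to a square class in $\bar k(t)$. The set
$$S(\chi)=\{y:\chi(a_y)=-1\}\subseteq P$$
is where that class has odd order. It has even size and determines $\chi$. Products of characters correspond to symmetric differences $\triangle$.

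By the chain rule, the ramification divisor of $f^n$ pushes forward to $\sum_{j=1}^n2^{n-j}\bigl([f^j(c_1)]+[f^j(c_2)]\bigr)$. Reducing modulo 2 gives
$$D_n:=S(\operatorname{sgn}_n)=\{f^n(c_1)\}\,\triangle\,\{f^n(c_2)\}.\tag{4}$$

**Lemma 1.** If $f$ is PCF, there is $m$ such that every element of $A$ transitive on $V_m$ is an odometer. Consequently, for $g\in A$, the stability of $v\in V_n$ depends only on the action of $g$ on $V_{n+m}$.

*Proof.* Choose $i<m$ with $D_{i+e}=D_{m+e}$ for all $e\ge0$. Then $\operatorname{sgn}_{i+e}\operatorname{sgn}_{m+e}$ is trivial on $G$. By (2), it takes equal values on $g_0$ and $g_1$ for $g\in A$. So $\operatorname{sgn}_{i+e+1}=\operatorname{sgn}_{m+e+1}$ on $A$, and every sign agrees on $A$ with one of the first $m$. ∎

## 3. The obstruction

**Proposition 2.** The following are equivalent:

* (a) $f$ is unobstructed;
* (b) $G$ contains an odometer;
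* (c) some element of $A$ has a stable vertex.

*Proof.* Regard the $D_n$ as vectors in the $\mathbb F_2$-space with basis $P$. Let $\tau$ be the linear map induced by $f$, so that $\tau D_n=D_{n+1}$.

By linear algebra and compactness, (b) fails exactly when some odd number of the $D_n$ sum to zero. Equivalently, $M(\tau)D_1=0$ for a polynomial $M$ with $M(1)=1$. This condition is unchanged if $D_1$ is replaced by any $D_n$.

Suppose the critical orbits never meet. The coefficients of $M(\tau)D_1$ on the orbit of $c_1$ sum to $M(1)$, so no such $M$ exists.

Otherwise, say $f^a(c_1)=f^b(c_2)$ with $\delta=a-b\ge0$. For large $n$ we have $D_n=(1+\tau^\delta)y$ with $y=f^n(c_1)$, and the annihilator of $y$ is generated by $1+\tau^r$. So $M$ exists exactly when $1+\tau^\delta$ vanishes at $\tau=1$ to at least the order of $1+\tau^r$. These orders are $2^{\operatorname{ord}_2\delta}$ and $2^{\operatorname{ord}_2r}$. This proves (a)⇔(b).

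Clearly (b) implies (c). If (c) holds, some return map is an odometer $g\in A$. For $v\in V_n$, the odometer $g^{[v]}$ lies in $g^{2^n}G$ by (2). Since $g^{2^n}\to1$ and the odometers form a compact set, $G$ contains an odometer. ∎

This proves Theorem A(1).

*Proof of Theorem A(2).* The computation above shows that $D_1$ has zero annihilator. So the signs are independent on $G$, and $G=\Omega$ by the Frattini argument.

Given $g$ and $n$, choose one vertex $v$ in each cycle on $V_n$. By (1), we can multiply $g$ by elements $\kappa_v*v$ so that all these return maps become odometers. The result is settled and agrees with $g$ on $V_n$.

By (1) again, if $g$ is Haar distributed then so is $g^{[v]}$. Odometers form a null set, so almost no $g$ has a stable vertex. ∎

## 4. A branching subgroup

In this section $f$ is PCF. Put $p_i=f(c_i)$ and $Q=P\cap\iota P$. Let $Q^\circ$ be the set of noncritical points of $Q$. It is a union of $j$ *pairs* $\{y,\iota y\}$. Put
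$$R=\{p_1,p_2\}\cup f(Q^\circ).$$

We have $|P|-|f(P)|=j$, and $P\setminus f(P)$ consists of those $p_i$ with $c_i\notin P$. So $P$ contains exactly $2-j$ critical points, and
$$0\le j\le2,\qquad |Q|=|R|=2+j,\qquad |f(Q)|=2.\tag{5}$$
Every point of $P\setminus R$ has a preimage in $P\setminus Q$.

Call $f$ *folded* if, for some $i$, the point $f(p_i)$ is fixed and differs from $p_i$. Call a PCF map *ordinary* if it is unobstructed, not exceptional and not folded.

**Lemma 3.** If $f$ is ordinary and $j>0$, then $Q^\circ\not\subseteq R$.

*Proof.* Suppose $Q^\circ\subseteq R$. If $j=2$, then $Q=R$ by (5), so $f(R)\subseteq R$ and $P=R$. Thus $f$ is exceptional.

If $j=1$, the pair $\{y,\iota y\}$ lies in $\{p_1,p_2,f(y)\}$. If it is $\{p_1,p_2\}$, then $f^2(c_1)=f^2(c_2)$ and $f$ is obstructed. Otherwise it is $\{p_i,f(y)\}$, and $f$ is folded. ∎

Put $N=G^\flat$. By (3), $a_y\in N$ for $y\in P\setminus Q$. So a quadratic character trivial on $N$ has $S(\chi)\subseteq Q$. Since $|S(\chi)|$ is even, the Burnside basis theorem shows that $G/N$ is generated by the $a_y$ with $y\in Q$, even after omitting any one of them.

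**Proposition 4.** If $Q^\circ\not\subseteq R$, then $\gamma_3(G)\times\gamma_3(G)\subseteq\gamma_3(G)$.

*Proof.* Put $\Gamma=\gamma_3(G)$ and $K=\Gamma^\flat$. We must show $\Gamma\subseteq K$. Since $G/K$ is pronilpotent, it suffices to show that the abelian group
$$W=\Gamma K/\gamma_4(G)K$$
vanishes. It is generated by the classes $\langle g,h,l\rangle$ of the commutators $[g,h,l]$. This symbol is trilinear, is alternating in its first two arguments, and satisfies the Jacobi identity. We establish three further properties.

**(i) The symbol vanishes if one argument lies in $N$.** Let $u\in N$ and $g,h\in G$. Choose $(g,g^*),(h,h^*)\in G$. Then
$$([u,g,h],1)=[(u,1),(g,g^*),(h,h^*)]\in\Gamma,$$
so $\langle u,g,h\rangle=0$. The other positions follow from alternation and the Jacobi identity. Thus the symbol is defined on $G/NG'$.

**(ii) If $(g,g^*),(h,h^*),(l,l^*)\in G$ and $\langle g,h,l\rangle=0$, then $\langle g^*,h^*,l^*\rangle=0$.** Write $[g,h,l]=\kappa d$ with $\kappa\in K$ and $d\in\gamma_4(G)$. Lift $d$ to $(d,d^*)\in\gamma_4(\mathrm{St}_G(1))$, so that $d^*\in\gamma_4(G)$. The three elements
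$$([g,h,l],[g^*,h^*,l^*]),\qquad(\kappa,1),\qquad(d,d^*)$$
lie in $\Gamma$. Hence $[g^*,h^*,l^*](d^*)^{-1}\in K$.

**(iii) If $y\in P\setminus R$, then $\langle g,a_y,a_y\rangle=0$ for all $g$.** By (3), we may take $a_y=(u,1)$. For a swap $\sigma\in G$, the elements $a_y$ and $\sigma^{-1}a_y\sigma$ have disjoint supports. Therefore $[\sigma,a_y,a_y]=1$. The swaps generate $G$, so (iii) follows.

Now choose $y\in Q^\circ\setminus R$, and choose $e_1=a_y$, $e_2=a_{\iota y}$ with $(e_1,e_2)\in G$. By (iii) and (ii),
$$\langle g,e_i,e_i\rangle=0\qquad\text{for all }g\in G\tag{6}$$
holds for $i=1,2$. If $j=1$, then $e_1,e_2$ generate $G/N$, and so $W=0$.

Suppose $j=2$, and let $e_3,e_4$ be inertia generators at the other pair. No critical point lies in $P$, so every ramification index of every $f^n$ is at most 2. Thus the $e_i$ are involutions, and $2W=0$. Every character of $G/NG'$ is ramified at an even number of points of $Q$. Hence
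$$e_1+e_2+e_3+e_4=0\quad\text{in }G/NG'.$$

Two involutions $g,h$ each invert $[g,h]$ by conjugation. So $[g,h,h]=[g,h,g]$, and therefore $\langle g,h,h\rangle=\langle h,g,g\rangle$. It follows from (6) that $\langle e_1,e_i,e_i\rangle=\langle e_2,e_i,e_i\rangle=0$ for $i=3,4$. Since $e_1,e_2,e_i$ generate $G/N$, (6) holds for all four indices.

Expanding $e_4=e_1+e_2+e_3$, and using (6) and the Jacobi identity, we get
$$0=\langle e_1,e_4,e_4\rangle=\langle e_1,e_2,e_3\rangle+\langle e_1,e_3,e_2\rangle=\langle e_2,e_3,e_1\rangle.$$
The same holds after permuting $1,2,3$. So all symbols in $e_1,e_2,e_3$ vanish, and $W=0$. ∎

For the rest of this section $f$ is ordinary. Then $D_1=\{p_1,p_2\}$ and $D_2=f(D_1)$ each have two elements. They are different, since otherwise $\{p_1,p_2\}=\{c_1,c_2\}$ and $f$ is conjugate to $x^{\pm2}$. Hence $G$ maps onto the dihedral group $\Omega/\mathrm{St}(2)$ of order 8. The centre of this group is its commutator subgroup, and it fixes $V_1$.

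**Proposition 5.** If $f$ is ordinary, there is $K\trianglelefteq G$ with $K\times K\subseteq K$ which contains an element of $\mathrm{St}(1)\setminus\mathrm{St}(2)$.

*Proof.* If $j=0$, then $G/N$ is procyclic, so $G'=[N,G]$. For $u\in N$ we have $([u,g],1)=[(u,1),(g,g^*)]\in G'$. Thus $K=G'$ works.

Let $j>0$ and $K=\gamma_3(G)^\flat$. By Lemma 3 and Proposition 4, $K\times K\subseteq\gamma_3(G)\subseteq K$. Put $\Psi=(G')^\sharp$. For $u\in N$ and $(\psi,\psi^*)\in G'$ we have
$$([u,\psi],1)=[(u,1),(\psi,\psi^*)]\in\gamma_3(G).$$
So $[N,\Psi]\subseteq K$. It remains to find $u\in N$ and $\psi\in\Psi$ that generate $\Omega/\mathrm{St}(2)$. For this it suffices to show that $(\operatorname{sgn}_1,\operatorname{sgn}_2)$ is nontrivial on $N$ and surjective on $\Psi$.

First,
$$D_1\cup D_2\not\subseteq Q.\tag{7}$$
Otherwise $D_2=f(Q)$ by (5), so $R\subseteq Q$ and then $R=Q$, contradicting Lemma 3. By (7), one of the two signs is nontrivial on $N$.

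Next suppose that some $\chi\in\{\operatorname{sgn}_1,\operatorname{sgn}_2,\operatorname{sgn}_1\operatorname{sgn}_2\}$ is trivial on $\Psi$. Taking the commutator of $(g_0,g_1)\in G$ with a swap gives $\chi(g_0)=\chi(g_1)$. By (3), the set $S=S(\chi)$ is $\iota$-invariant, so $S\subseteq Q$. It has even size and $Q$ contains at most one critical point. So $S$ is a union of pairs.

If $S=D_n$ with $n\in\{1,2\}$, then $f^{n+1}(c_1)=f^{n+1}(c_2)$ and $f$ is obstructed. Hence $S=D_1\triangle D_2$. By (7), the sets $D_1$ and $D_2$ meet, necessarily in exactly one point, say $p_1$. Since $p_1\in f(D_1)$, we have $c_1\in D_1$. Since $c_1\notin S$, it follows that $c_1=p_1$. Then $S=\{p_2,f(p_2)\}$ is a pair, so $f$ is folded. This is a contradiction. ∎

**Proposition 6.** With $K$ as in Proposition 5, put $K_0=K$ and $K_{i+1}=K_i^\sharp$. Then $K_i$ contains a swap for every $i\ge1$, and $K_4=G$.

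*Proof.* If $J\trianglelefteq G$ meets $\mathrm{St}(1)\setminus\mathrm{St}(2)$, then $J^\sharp$ contains a swap. A normal subgroup containing a swap meets $\mathrm{St}(1)\setminus\mathrm{St}(2)$, because its image in $\Omega/\mathrm{St}(2)$ contains the centre. The first assertion follows by induction.

Let $i\ge1$, and let $\chi$ be a nontrivial quadratic character of $G/K_{i+1}$. Since $G=K_i\,\mathrm{St}_G(1)$, the character $(g_0,g_1)\mapsto\chi(g_0)$ extends to a nontrivial quadratic character $\chi'$ of $G/K_i$. The corresponding square classes satisfy $\varphi(x_0)\equiv\varphi'(f(x_0))$. Hence
$$S(\chi)=f^{-1}(S(\chi'))\setminus\{c_1,c_2\}.\tag{8}$$
As $S(\chi)\subseteq P$, it follows that $S(\chi)$ is a union of pairs and that $S(\chi')\subseteq R$.

Suppose $K_4\ne G$. Starting with a nontrivial quadratic character $\chi_4$ of $G/K_4$, we obtain characters $\chi_3,\chi_2,\chi_1$ in this way. Both $S(\chi_3)$ and $S(\chi_2)$ are nonempty unions of pairs contained in $R$. By Lemma 3, at most one pair lies in $R$, so both sets equal one pair $S$.

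By (8), $S=f^{-1}(S)\setminus\{c_1,c_2\}$. Counting preimages shows that $S=\{p_i,y\}$ with $f^{-1}(y)=S$. So $f$ is folded, a contradiction. ∎

## 5. Proof of Theorem A(3)

Let $f$ be PCF, unobstructed and not exceptional. We first deal with folded maps.

**Lemma 7.** For a suitable choice of the $\theta_i$, there is a subgroup $H\le G$, normal in $A$, which is the geometric group of an ordinary map over $\bar k$, labelled as in §2.

*Proof.* If $f$ is not folded, take $H=G$. Otherwise, say $f(p_1)\ne p_1$ is fixed. Since $f$ is unobstructed, the orbit of $c_2$ avoids $p_1$ and $f(p_1)$.

We claim that $f(p_2)$ is not fixed. If $f(p_2)=p_2$, then $c_2$ is fixed and $f$ is conjugate to $x^2-2$. If $f(p_2)\ne p_2$ is fixed, then $P$ consists of four noncritical points. Both cases are exceptional.

The two critical points therefore cannot be Galois conjugate, so $c_1,p_1,f(p_1)$ are $k$-rational. Move them to $-1,0,\infty$. Then, for some $\lambda\in\bar k^\times$,
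$$f(x)=\lambda^2\frac{(x+1)^2}{x},\qquad f(z^2)=h(z)^2,\quad\text{where }h(z)=\lambda\Bigl(z+\frac1z\Bigr).$$
Choose the $\theta_i$ to send $\sqrt t$ to the two roots of $h(z)=\sqrt t$. This labels the trees of $h$ and $f$ simultaneously. The geometric group $H$ of $h$ is the image of $\operatorname{Gal}(U/\bar k(\sqrt t))$. It is normal in $A$ and has index at most 2 in $G$.

The map $h$ is odd, has critical points $\pm1$, and is PCF. If $\omega\in G$ is an odometer, then $(\omega^2)_0$ is an odometer in $H$. So $h$ is unobstructed, by Proposition 2.

Put $y=h(2\lambda)$, so that $y^2=f(p_2)$. By what we have shown, $y\ne0,\infty$ and $h(y)\ne\pm y$. Hence $h$ is not folded, and is not conjugate to $z^{\pm2}$ or $z^2-2$. Finally, suppose the postcritical set of $h$ consisted of four noncritical points. Then $\pm2\lambda$ would have no preimage in it. The set would be $\{\pm2\lambda,\pm y\}$, with $h(y)=\pm y$, which is impossible. Thus $h$ is ordinary. ∎

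Apply Propositions 5 and 6 to $H$. We obtain subgroups $K=K_0,K_1,\dots,K_4=H$. Since $K\times K\subseteq K$, we have $K*v\subseteq K$ for every vertex $v$. Let $m$ be as in Lemma 1.

**Proposition 8.** For every $a\in A$, some element of $aK$ has a stable vertex.

*Proof.* Call a set *barren* if none of its elements has a stable vertex. By (1) we have two rules.

* (R1) If $bK$ is barren, so is $b^{[v]}K$ for every $v$.
* (R2) If $bK_i$ is barren and $b\in\mathrm{St}(1)$, then $b_0K_{i+1}$ is barren.

Let $A_n$ be the set of $b\in A$ whose image in $A/H$ is a $2^n$-th power. Suppose $b\in A_n\cap\mathrm{St}(1)$, and write $b=e^{2^n}h$ with $e\in A$ and $h\in H$. As $H$ contains a swap, we may take $e\in\mathrm{St}(1)$. Then $b_i=e_i^{2^n}h_i\in A_n$ for $i=0,1$. If instead $b\in A_n$ is a swap, applying this to $b^2$ gives $b^{[i]}\in A_{n+1}$. In particular, $A_n$ is closed under return maps.

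Suppose $bK$ is barren with $b\in A_n$. Since $K\ne1$, we may take $b\ne1$. Then some return map $b^{[v]}$ is a swap. So $b^{[v0]}K$ is barren by (R1), with $b^{[v0]}\in A_{n+1}$.

Hence, if any coset $aK$ is barren, there is a barren coset $bK$ with $b\in A_m$. As $b$ is not an odometer, some return map of $b$ lies in $\mathrm{St}(1)$. By (R1), we may assume $b\in\mathrm{St}(1)$.

Now apply (R2) four times. This is possible because $K_1,K_2,K_3$ contain swaps, so each of their cosets has a representative in $\mathrm{St}(1)$. All the representatives stay in $A_m$. We end with a barren coset $e^{2^m}H$.

Let $\omega\in H$ be an odometer. Since $e^{2^m}\in\mathrm{St}(m)$, the element $e^{2^m}\omega$ is transitive on $V_m$. By Lemma 1 it is an odometer, a contradiction. ∎

*Proof of Theorem A(3).* By Lemma 1, each $s_n$ is continuous on $A$. So the functions
$$a\longmapsto\int_Ks_n(a\kappa)\,d\kappa$$
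are continuous. They are nondecreasing in $n$, and eventually positive at each point by Proposition 8. By compactness there are $d\ge1$ and $0<\beta<1$ with
$$\int_Ks_d(a\kappa)\,d\kappa\ge\beta\qquad\text{for all }a\in A.\tag{9}$$

Fix a coset $aG$ and put $u_n=\int_{aG}(1-s_n(g))\,dg$. For $v\in V_{n+m}$, let $I_v(g)$ be 1 if the level-$n$ ancestor of $v$ is unstable for $g$, and 0 otherwise. All vertices above a stable vertex are stable, so
$$1-s_{n+m+d}(g)=2^{-n-m}\sum_{v\in V_{n+m}}I_v(g)\bigl(1-s_d(g^{[v]})\bigr).$$

Integrate over $aG$. In the term for $v$, substitute $g(\kappa*v)$ for $g$, where $\kappa\in K$. This substitution preserves the measure. It leaves $I_v$ unchanged by Lemma 1, and it replaces $g^{[v]}$ by $g^{[v]}\kappa$. Averaging over $\kappa$ and using (9) gives
$$u_{n+m+d}\le(1-\beta)\,u_n.$$
This is the required exponential bound, with constants independent of $a$. Monotone convergence gives $s=1$ almost everywhere on each coset, and hence on $A$. ∎

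## 6. Proof of Theorem A(4)

Let $f$ be exceptional and unobstructed. Over $\bar k$ there are a group $Y$, equal to $\mathbb G_m$ or an elliptic curve, an étale map $\phi:Y\to Y$ of degree 2, and a map $\pi:Y\to\mathbb P^1$ with $\pi\phi=f\pi$:

* For $x^{\pm2}$, let $\pi$ be the inclusion of $\mathbb G_m$.
* For $x^2-2$, take $\pi(z)=z+1/z$ and $\phi(z)=z^2$.
* In the Lattès case, $P=Q=R$ by (5). The noncritical preimages of $P$ are then exactly $P$, so $f$ lifts to the double cover $Y$ branched at $P$. Choose a ramification point as origin.

When $\pi$ has degree 2, it is the quotient by inversion, and inversion commutes with $\phi$. Write $\phi$ as a translate of an isogeny $\psi$, and let $\eta\in Y(U)$ lie over $t$. Then $\pi$ identifies $V_n$ with $\phi^{-n}(\eta)$, a torsor under $\ker\psi^n$.

Geometric automorphisms fixing $\eta$ act on these torsors by translations. They give a level-transitive abelian subgroup $H\cong\varprojlim\ker\psi^n$ of $G$. The others act by reflections $e\mapsto e_0-e$, and so are involutions.

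By Proposition 2, $G$ contains odometers. They all lie in $H$, and each generates $H$, because a transitive abelian group acts regularly. Hence $H\cong\mathbb Z_2$ is normal in $A$. Identifying the boundary of $T$ with $\mathbb Z_2$, every $g\in A$ acts as $x\mapsto u(g)x+b(g)$, with $u(G)\subseteq\{\pm1\}$.

Over a finite extension of $k$, the character $u$ gives the Galois action on $\varprojlim\ker\psi^n$. The group $Y$ has finite torsion over every number field and finite field. So $u(A)$ is infinite, and $\{g:u(g)=\pm1\}$ is a null set.

If $u(g)\ne\pm1$, the closure of the $g$-orbit of $x$ contains $x+(g^2x-x)\mathbb Z_2$. It is therefore open for all but one $x$. An open orbit closure is the set of paths through a stable cycle, so $g$ is settled. ∎

## 7. Proof of Corollary B

(1) Every map over $\mathbb F_q$ is PCF. The Frobenius elements at points of $\mathbb P^1(\mathbb F_{q^e})\setminus P$ lie in the coset of $G$ given by the $e$-th power of the Frobenius generator of $A/G$.

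If $f$ is exceptional, then $u\ne\pm1$ on this coset, since $u(A)$ is infinite. So all these elements are settled.

Otherwise fix $n$. The class function $s_n$ factors through the finite group induced by $A$ on $V_{n+m}$. By the Chebotarev theorem for function fields, its mean over these Frobenius elements differs from its mean over the coset by $o(1)$ as $e\to\infty$. By Theorem A(3), the mean of $s(f,\alpha)$ has lower limit at least $1-C\rho^n$. Let $n\to\infty$.

(2) By [BGJT, Theorem 1.2], a PCF quadratic rational map over a number field has $G_{f,\alpha}=A$ for all $\alpha$ outside a thin set. The first claim now follows from Theorem A.

Discard the finitely many primes that divide 2, or at which $f$ has bad reduction, or at which $\alpha$ meets $P$. At the remaining primes, reduction identifies the preimage trees compatibly with Frobenius. The sets $\{s_n>1-\varepsilon\}\subseteq A$ are open, closed and conjugation-invariant, and their measures tend to 1. The Chebotarev theorem gives the second claim. ∎

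## 8. Proof of Theorem C

Move the critical points to $0,\infty$, so that $\iota(x)=-x$. Both lie in $P$, so $j=0$, the map $f$ permutes $P$, and $Q=\{0,\infty\}$. Put $L_n(y)=k(f^{-n}(y))$ and $L(y)=\bigcup_nL_n(y)$. If $f(x)=t$, then
$$L_{n+1}(t)=L_n(x)L_n(-x).$$

*Upper bound.* We may assume $\mu_{2^\infty}\subset k$. We show by induction that $L_n(t)$ is regular over $k$; the case $n=0$ is clear. Put $\Delta=[L_n(x):k(x)]$.

The field $\bar kL_n(x)\cap\bar kL_n(-x)$ is a Galois 2-extension of $\bar k(x)$ unramified outside $Q$. So it equals $\bar k(x^{1/d})$ for a power $d$ of 2, and
$$[\bar kL_{n+1}(t):\bar k(x)]=\Delta^2/d.$$
By regularity, this intersection comes from a cyclic subextension of $L_n(x)/k(x)$ of degree $d$. By Kummer theory that subextension is $k((\lambda x)^{1/d})$ for some $\lambda\in k^\times$.

By symmetry, $L_n(-x)$ contains $k((-\lambda x)^{1/d})$. This is the same field, because $-1$ is a $d$-th power in $k$. Hence $[L_{n+1}(t):k(x)]\le\Delta^2/d$. So the degree does not drop over $\bar k$, and $L_{n+1}(t)$ is regular.

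*Lower bound* (compare [HJ]). Choose $\varphi_i\in k(t)$ with divisor $[f^i(0)]-[f^i(\infty)]$, taking $\varphi_0=t$. Up to factors in $k^\times$,
$$\varphi_1(t)=\varphi_0(x)^2,\qquad \varphi_{i+1}(t)=\varphi_i(x)\varphi_i(-x).$$
Suppose $\varphi_0(t)$ is a $d$-th power in $L(t)$ up to $k^\times$. Then, by induction on $i$, every $\varphi_i(t)$ with $i\ge1$ is a $2d$-th power up to $k^\times$. By periodicity this includes $\varphi_0$.

So for each $n$ the Galois extension $L(t)/k(t)$ contains a root of an irreducible polynomial $X^{2^n}-\lambda_nt$. It therefore contains $\mu_{2^n}$. ∎
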